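# What firms' size says about firms' growth: power laws, growth rate distributions and Gibrat's law

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper determines what a stationary power law of firms' size implies for the distribution of growth rates. It does not imply the Laplace shape. A growth distribution with a density is compatible with an exact Pareto law, for some exponent, if and only if it has mean zero and an exponential moment. The same criterion holds for independent or boundedly dependent growth rates over any finite horizon. The economy can be chosen ergodic, and it obeys Gibrat's law up to an error of the smallest possible order. For a given exponent, we characterize all growth distributions compatible with a Pareto tail, and all symmetric tent-shaped ones compatible with an exact Pareto law. The Laplace distribution is the most dispersed member of the latter class.

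## 1. Introduction

Two regularities organize the scaling approach to industrial dynamics: (*i*) firms' size follows a Pareto law with exponent near one (Axtell, 2001); (*ii*) growth rates have a tent-shaped density, often fitted by a Laplace law (Stanley *et al.*, 1996).

Delli Gatti *et al.* (2003) proposed that (*i*) implies (*ii*), and built their account of business fluctuations on this link. The logarithm of a Pareto variable is exponential, and the difference of two independent, identically distributed exponential variables is Laplace. Successive sizes of a firm are far from independent, however. Palestrini (2007) allowed for dependence through the Marshall–Olkin family, and Bottazzi (2008) showed that this family does not in general yield a Laplace law. That leaves the question of which growth distributions (*i*) does allow. We give three answers.

- For an *exact Pareto law*, the only restrictions on the shape of a growth density are a zero mean and an exponential moment. Any such shape occurs once its scale is small enough. This remains true when the joint law of $n$ successive growth rates is prescribed, and Gibrat's law is required up to its unavoidable error (Theorem 1).

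- For a *Pareto tail* with a given exponent, we find necessary and sufficient conditions on an arbitrary growth distribution, with no restriction on its scale (Theorem 2).

- For *symmetric tent-shaped densities*, we find the exact range of admissible exponents. The Laplace law of Delli Gatti *et al.* is the extreme case. Exactly Gaussian growth is also compatible with Zipf's law, for every standard deviation up to one (Theorem 3).

Section 2 sets up the problem and relates it to earlier work. Section 3 states the main theorem, and Section 4 gives the construction behind it, which is completed in the Appendix. Section 5 treats a given exponent. Section 6 concludes.

## 2. Stationarity, dependence and given marginals: a methodological digression

Let $X_t$ be the logarithm of a firm's size, net of a common trend, and let $Z_t=X_t-X_{t-1}$ be its growth rate. With the minimum size normalized to one, the Pareto law with exponent $\alpha$ says that $X_t$ has density $\alpha e^{-\alpha x}$ on $[0,\infty)$. We denote this law by $\mathrm{Exp}(\alpha)$.

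Call a finite measure on $\mathbb R^k$ *stationary* if its projections on the first $k-1$ and on the last $k-1$ coordinates coincide. Call it *centred* if its coordinates have mean zero. A stationary measure $\pi$ on $\mathbb R^{n+1}$ has a *size marginal*, the common distribution of its coordinates. It also has a *growth marginal*, the joint distribution of its $n$ successive differences. If $\pi$ is a probability, it is the law of $(X_0,\dots,X_n)$ for a stationary Markov chain of order $n$.

We say that a law $H$ on $\mathbb R^n$ is *compatible* with a law $F$ on $\mathbb R$ if some stationary probability has growth marginal $H$ and size marginal $F$. For $n=1$, this means that $H$ is the law of the difference of two variables with law $F$. Three lines of research bear on this notion.

The first is economic. Random growth with a lower barrier produces Pareto tails from many shock distributions (Champernowne, 1953; Gabaix, 1999). The barrier changes the realized growth rates, however, and the Pareto law is in general only asymptotic. Fujiwara *et al.* (2004) relate the laws of Pareto and Gibrat for large firms under detailed balance. Bottazzi (2009) shows that a stationary Pareto law excludes exact independence of growth and size. Brigatti (2026) computes growth distributions for several stationary size laws at lags long enough for sizes to be independent. These papers do not describe the set of compatible growth laws.

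The second line leaves $F$ free. Adams and Rosenblatt (2019) prove that a random variable is the increment of some stationary ergodic process exactly when its positive and negative parts have equal expectations. Whitmeyer (2026) gives a short construction for centred laws by rotations of a circle, which we use in Lemma 1. Neither prescribes $F$.

The third line fixes the marginals and asks for the possible laws of a sum. For two uniform variables, Mao *et al.* (2019) settle the unimodal case. Chaudhary and Khandelwal (2026) characterize the attainable laws for bounded marginals by an infinite family of tail inequalities. For uniforms, they show that convex order suffices when the density of the sum is at most one. These results concern bounded marginals and a single pair of variables. Our problem has unbounded marginals, and several overlapping differences whose joint law is prescribed. To our knowledge, the three theorems below are new even for $n=1$.

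## 3. Pareto without Laplace: the statistical analysis of growth rates

Write $G^n$ for the $n$-fold product of a law $G$, and $\|\cdot\|$ for the total variation norm. Call a probability density $f$ on $[0,\infty)$ *$\alpha$-regular* if it is positive and $|\log f(x)-\log f(y)|\le\alpha|x-y|$. The density of $\mathrm{Exp}(\alpha)$ is one example. Every $\alpha$-regular density satisfies $f\le\alpha$, because $1\ge\int_0^\infty f(x+t)\,dt\ge f(x)/\alpha$.

Let $H$ be a stationary probability on $\mathbb R^n$ with one-dimensional marginal $G$. Consider the following conditions.

- **(A1)** The absolutely continuous part of $G$ has positive mass on both $(0,\infty)$ and $(-\infty,0)$.
- **(A2)** For some $\kappa\in(0,1]$, we have $\kappa G^n\le H\le\kappa^{-1}G^n$.
- **(A3)** $G$ is centred, and $\int e^{\lambda|z|}G(dz)<\infty$ for some $\lambda>0$.

Condition (A1) holds for every centred law with a density. Condition (A2) is automatic for $n=1$ and for independent growth rates.

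**Theorem 1.** *Assume (A1) and (A2). Then $H$ is compatible with $\mathrm{Exp}(\alpha)$ for some $\alpha>0$ if and only if (A3) holds.*

*In that case there are $\alpha_0,C>0$ with the following property. For every $\alpha\le\alpha_0$ and every $\alpha$-regular density $f$, there is a stationary ergodic Markov chain of order $n$ such that $X_t$ has density $f$, the vector $(Z_1,\dots,Z_n)$ has law $H$, and*

$$\big\|\mathrm{law}(X_0,Z_1,\dots,Z_n)-f\otimes H\big\|\le C\alpha. \tag{1}$$

*If $H$ is invariant under $(z_1,\dots,z_n)\mapsto(-z_n,\dots,-z_1)$, the chain can also be chosen time reversible, so that detailed balance holds.*

Necessity is immediate. If $X_0$ and $X_1$ have law $\mathrm{Exp}(\alpha)$, then $EZ_1=0$ and

$$\Pr(Z_1>t)\le e^{-\alpha t},\qquad \Pr(Z_1<-t)\le e^{-\alpha t}\qquad(t\ge0). \tag{2}$$

The content of the theorem is that nothing else is needed.

Rescaling shows its economic meaning. Growth rates multiplied by $\sigma$ are compatible with $\mathrm{Exp}(\alpha)$ exactly when the original ones are compatible with $\mathrm{Exp}(\alpha\sigma)$. So at Zipf's exponent $\alpha=1$, every shape satisfying (A1)–(A3) occurs at all small enough scales, whether it is Gaussian, uniform, skewed or multimodal.

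Taking $H=G^n$ gives a stationary Zipf economy whose growth rates, over any $n$ consecutive periods, are exactly those of a random walk. Bottazzi (2008) objected that stationary models neglect the integrated nature of firms' size. Over a fixed horizon and at small scale, growth rates alone cannot separate the two descriptions.

Inequality (1) is an approximate Gibrat's law, and its order cannot be improved for Pareto sizes. The event $X_0+Z_1<0$ is impossible in the economy. Under $f\otimes H$ its probability is

$$\int(1-e^{-\alpha z^-})\,G(dz)\sim\alpha\int z^-G(dz)\qquad(\alpha\to0).$$

The hypotheses cannot simply be dropped.

- *A density on one side of zero is not enough.* Suppose the only negative growth rate is $-a$, and all other growth rates are at least $a$. Then $X_1<a$ forces $a\le X_0<2a$. Under every $\mathrm{Exp}(\alpha)$, the first event is more probable than the second, which is a contradiction.
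- *Some limit on dependence is needed.* For $n\ge2$, let $H$ be the equal mixture of the uniform laws on $[0,1]^n$ and $[-1,0]^n$. The event $Z_1>0$ would be time invariant, so $E[(X_1-X_0)1_{\{Z_1>0\}}]=0$, which is impossible.
- *The threshold $\alpha_0$ must depend on the horizon.* If $H=G^n$ and $G$ has variance $\sigma^2$, then $n\sigma^2=\mathrm{Var}(X_n-X_0)\le4/\alpha^2$.

## 4. Prescribed sizes and prescribed growth: a construction

The proof has three steps:

1. Most firms are given exactly the desired growth law and approximately the desired size law.
2. A small residual population corrects the size law exactly, at the cost of a controlled error in the growth law.
3. That error is fed back into the first step and removed by averaging.

Fix $n$ and a law $G$ satisfying (A1) and (A3). Let $\mathcal H(\kappa)$ be the class of stationary centred probabilities $H$ on $\mathbb R^n$ with $\kappa G^n\le H\le\kappa^{-1}G^n$. Their one-dimensional marginal need not be $G$. We identify a path $(x_0,\dots,x_N)$ with $(x_0,z_1,\dots,z_N)$. Let $\Lambda_N$ be the measure $dx_0\,G^N(dz)$, restricted to paths with nonnegative coordinates.

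### 4.1 Circles

The first lemma combines the rotation in Whitmeyer (2026) with the two-point decomposition familiar from Skorokhod embedding.

**Lemma 1.** *Let $\Pi$ be a probability on a standard Borel space. Let $S$ be a real function with $\int S\,d\Pi=0$ and $\mu=\int S^+d\Pi\in(0,\infty)$. Then there is a stationary sequence $(U_k,\omega_k)$ with $U_k\ge0$, $\omega_k\sim\Pi$ and $U_{k+1}-U_k=S(\omega_k)$.*

*Proof.* With probability $\Pi(S=0)$, draw $\omega$ from $\Pi(\cdot\mid S=0)$ and put $(U_k,\omega_k)=(0,\omega)$ for all $k$.

Otherwise draw a pair $(\omega^+,\omega^-)$, with $b=S(\omega^+)>0$ and $a=-S(\omega^-)>0$, from the measure

$$\mu^{-1}(a+b)\,\Pi(d\omega^+)\,\Pi(d\omega^-). \tag{3}$$

Its mass is $\Pi(S\ne0)$. Let $U_0$ be uniform on $[0,a+b)$, and let $U_{k+1}=U_k+b$ modulo $a+b$. Put $\omega_k=\omega^+$ if $U_k<a$, and $\omega_k=\omega^-$ otherwise.

The rotation preserves the uniform law, and its increment is $S(\omega_k)$. Given the pair, $\omega^+$ is selected with probability $a/(a+b)$ and $\omega^-$ with probability $b/(a+b)$. Integrating against (3) gives $\omega_k\sim\Pi$. ∎

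### 4.2 The bulk of firms

**Lemma 2.** *There are $\gamma_0,M>0$, depending only on $(G,n,\kappa)$, with the following property. Every $H\in\mathcal H(\kappa)$ is the growth marginal of a stationary probability on $[0,\infty)^{n+1}$ whose size marginal satisfies $Ee^{\gamma_0V}\le M$.*

We cut the growth process into independent words, by the splitting method of Athreya and Ney (1978) and Nummelin (1978). We then reorder the words so that neighbours remain independent while the level stays under control. For other uses of limited independence to control partial sums, see Janson (1988) and Bradley and Pruss (2009).

*Proof. Cutting.* Let $Q$ be the conditional law, under $H$, of the last coordinate given the others. It has a version with $\kappa^2G\le Q\le\kappa^{-2}G$. Put $p=\kappa^2/2$ and write $Q=pG+(1-p)Q'$. Then $pG\le Q'\le G/p$.

Start from the $(n-1)$-dimensional marginal of $H$. At each date toss an independent coin, equal to $1$ with probability $p$. Draw the next growth rate from $G$ if the coin is $1$, and from $Q'$, given the preceding $n-1$ rates, if it is $0$. Since $H$ is stationary, any $n$ consecutive rates have law $H$.

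Cut the sequence after each $0$ that is followed by $n$ ones. This pattern cannot overlap itself, so the coin strings between successive cuts are independent and identically distributed. Each string begins with $n$ ones, so the corresponding growth rates use nothing from before the cut. The words of growth rates between cuts are therefore independent, with a common law $\Pi$.

For a word $\omega$, let $L\ge n+1$ be its length and $S$ the sum of its entries. Let $R$ be $L$ plus the sum of the absolute values of its entries. The length has a geometric tail depending only on $p$ and $n$. Given the coins, the expectation of $e^{sR}$ is at most

$$\Big[e^s\Big(1+p^{-1}\!\int(e^{s|z|}-1)\,G(dz)\Big)\Big]^L .$$

Hence $Ee^{2sR}\le2$ for some $s>0$ depending only on $(G,n,\kappa)$.

Let $\omega,\omega'$ be independent words. For bounded Borel $\varphi$,

$$E\sum_{t=1}^{L(\omega)}\varphi\big(\text{entries }t,\dots,t+n-1\text{ of }\omega\omega'\big)=EL\int\varphi\,dH. \tag{4}$$

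To see this, apply the strong law to the word lengths and to the 1-dependent sums on the left. The time averages of $\varphi$ converge almost surely to the left side divided by $EL$, and each of them has expectation $\int\varphi\,dH$.

Monotone convergence extends (4) to the positive and negative parts of the first coordinate, which gives $ES=0$. Considering words of length $n+1$ gives $\Pi\ge(1-p)p^{n+1}G^{n+1}$. So $\mu=ES^+$ has a positive lower bound depending only on $(G,n,\kappa)$.

*Reordering.* Apply Lemma 1 to $(\Pi,S)$. Let $B=R(\omega^+)+R(\omega^-)$, or $B=R(\omega)$ in the case $S=0$. This variable does not depend on $k$, and it bounds both $U_k$ and $R(\omega_k)$. By (3) and the inequality $x\le e^{sx}/s$,

$$Ee^{sB}\le2+\frac4{\mu s}.$$

Take an independent copy $(U'_k,\omega'_k,B')$. Let $(V_t)$ start at $B+B'+U_0+U'_0$, and read its increments from the concatenation

$$\omega_0\,\omega'_0\,\omega_1\,\omega'_1\cdots .$$

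The level is $B+B'+U_k+U'_k$ at the start of $\omega_k$, and $B+B'+U_{k+1}+U'_k$ at the start of $\omega'_k$. Therefore $0\le V_t\le3(B+B')$ for all $t$.

With $T=L(\omega_0)+L(\omega_0')$, define the probability

$$\pi(\cdot)=\frac1{2EL}\,E\sum_{t=0}^{T-1}1\{(V_t,\dots,V_{t+n})\in\cdot\}.$$

The sequences $(V_{T+t})_{t\ge0}$ and $(V_t)_{t\ge0}$ have the same law. The difference between the two $n$-dimensional projections of $\pi$ therefore telescopes to zero, and $\pi$ is stationary.

Each window of $n$ increments lies in $\omega_0\omega'_0$ or in $\omega'_0\omega_1$, according to the word in which it starts. Both are pairs of independent words, so (4) shows that the growth marginal is $H$.

Finally, $T\le B+B'$. With $\gamma_0=s/6$,

$$\int e^{\gamma_0v_0}d\pi\le E\big[(B+B')e^{s(B+B')/2}\big]\le\frac2s\,(Ee^{sB})^2. \qquad ∎$$

### 4.3 The residual firms

**Lemma 3.** *There are $\ell,\eta>0$ and $D\ge1$, depending only on $G$, with the following property. Let $r\ge0$ be an integrable Borel function on $[0,\infty)$ with $\sup r\le(1+\eta)\inf r$ on each block $[k\ell,(k+1)\ell)$. Then there is a Markov kernel that maps each block into itself, preserves $r(x)\,dx$, and has increment law at most $DG$ from every starting point.*

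*Proof.* By (A1), there are $c>0$ and a bounded Borel set $A$, of positive length on each side of zero, such that $G$ dominates $c$ times Lebesgue measure on $A$. Choose Lebesgue density points $b>0$ and $-a<0$ of $A$.

Put $\ell=a+b$ and $w=\ell/N$. Take the integer $N$ so large that $w<\min(a,b)$ and that each of the intervals

$$[b-2w,\,b+2w],\qquad[-a-2w,\,-a+2w]$$

has length at most $w/12$ outside $A$. Let $j$ be an integer nearest to $b/w$, and put $\eta=1/(4N)$.

Consider one block. If $r$ vanishes there, use the kernel constructed below for constant $r$. Otherwise divide the block into $N$ consecutive cells of equal $r$-mass. Each cut point lies within $\eta\ell=w/4$ of the corresponding point of the regular grid.

Pair cell $i$ with cell $i+j$ modulo $N$. If $x$ lies in the first cell and $y$ in the second, then $y-x$ lies in one of the two intervals above, and the interval depends only on $i$.

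Let $\nu,\nu'$ be the normalized restrictions of $r$ to the two cells. Their densities are at most $2/w$. Call $(x,y)$ *bad* if $y-x\notin A$, and *good* otherwise. Every horizontal or vertical section of the bad set has probability at most $1/6$.

We modify the coupling $\nu\otimes\nu'$. For each bad pair $(x,y)$, choose $(x',y')$ from $\nu\otimes\nu'$ conditioned on $(x,y')$, $(x',y)$ and $(x',y')$ all being good. This event has probability at least $1/2$. Remove the mass of $(x,y)$, remove the same mass from $(x',y')$, and add it to each of $(x,y')$ and $(x',y)$.

The marginals do not change, and the bad set is emptied. At a good pair, the density relative to $\nu\otimes\nu'$ loses at most $2\cdot\frac16$ and gains at most $4\cdot\frac16$. It therefore stays between $0$ and $2$.

The resulting kernel carries $\nu$ to $\nu'$, and its transition density is at most $(4/w)1_A(y-x)$. Since it permutes cells of equal mass, it preserves $r$. Take $D=\max\{1,4/(cw)\}$. ∎

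Run this kernel for $n$ steps from $r(x)\,dx$. We obtain a stationary measure $\pi_r$ with size marginal $r$, and $\pi_r\le D^n(\sup r)\Lambda_n$. Its growth marginal is at most $D^n(\int r)G^n$. It is centred, because the kernel preserves $r$ on each bounded block.

### 4.4 Balancing the two populations

Reserving a small flexible part of a structure to repair an approximate solution recalls the absorption method in combinatorics (Rödl *et al.*, 2006).

**Proposition.** *There are $\alpha_0,C>0$, depending only on $(G,n,\kappa)$, with the following property. For $H\in\mathcal H(\kappa)$, $\alpha\le\alpha_0$ and $\alpha$-regular $f$, there is a stationary probability $\pi\le C\Lambda_n$ with size marginal $f$ and growth marginal $H$ that satisfies (1).*

*Proof.* Take $\gamma_0,M$ from Lemma 2 for the class $\mathcal H(\kappa/2)$, and put $M_1=2M/\gamma_0$. Fix $\gamma\in(0,\gamma_0/4]$ so small that $2M_1\gamma<1$ and

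$$e^{2\gamma\ell}\,\frac{1+2M_1\gamma}{1-2M_1\gamma}\le1+\eta. \tag{5}$$

For $\alpha\le\gamma$, put $\delta=\alpha/(2\gamma)$ and $\theta(x)=e^{-\gamma x}$. Split $f=g+r_0$, where

$$g=(1-\delta)(1-\theta)f,\qquad r_0=\big(\delta+(1-\delta)\theta\big)f .$$

Extend $g$ by zero to the negative half-line. It remains Lipschitz, because $g(0)=0$. On $(0,\infty)$ we have

$$|g'|\le(\alpha+\gamma\theta)f\le2\gamma r_0, \tag{6}$$

and $\log r_0$ is $2\gamma$-Lipschitz. Since $f\le\alpha$, we also have $\int|g'|\le2\alpha$ and

$$m:=\int r_0\le\frac{3\alpha}{2\gamma}.$$

Choose $\alpha_0\le\gamma$ so small that $mD^n\le\kappa/2$ whenever $\alpha\le\alpha_0$. In particular, $m\le1/2$.

Let $\mathcal K$ be the class of stationary centred probabilities $J\le D^nG^n$. It contains $G^n$. For $J\in\mathcal K$, the law

$$H_J=\frac{H-mJ}{1-m}$$

belongs to $\mathcal H(\kappa/2)$.

*Step 1.* Let $(V_0,\dots,V_n)$ be given by Lemma 2 for $H_J$. Add to all coordinates one independent shift, distributed according to $g(x)\,dx$. This gives a stationary measure of mass $1-m$, with growth marginal $H-mJ$ and size marginal

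$$\tilde g(x)=Eg(x-V_0).$$

For $x,v\ge0$, the first inequality in (6) and the regularity of $f$ give

$$|g(x)-g(x-v)|\le ve^{(\alpha+\gamma)v}\big(\alpha+\gamma\theta(x)\big)f(x).$$

Now $ve^{(\alpha+\gamma)v}\le(2/\gamma_0)e^{\gamma_0v}$. Taking expectations and using (6) again, we obtain

$$|g-\tilde g|\le2M_1\gamma\,r_0 .$$

*Step 2.* The remainder $r=f-\tilde g$ has mass $m$ and satisfies $|r-r_0|\le2M_1\gamma r_0$. It is therefore positive, and by (5) it meets the hypothesis of Lemma 3. The measure $\pi_r$ has growth marginal $mJ'$ for some $J'\in\mathcal K$.

Adding $\pi_r$ to the measure of Step 1 gives a stationary probability $\pi_J$ with

$$\text{size marginal } f,\qquad\text{growth marginal } H+m(J'-J). \tag{7}$$

Since $g$ and $r$ are at most $\alpha$, we have $\pi_J\le\alpha(2/\kappa+D^n)\Lambda_n$.

In the coordinates $(x_0,z)$, the distance between the measure of Step 1 and $g\otimes H_J$ is at most

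$$E\int|g(x-V_0)-g(x)|\,dx\le EV_0\int|g'|\le M_1\alpha .$$

Also $\|g\otimes H_J-f\otimes H\|\le3m$, and $\pi_r$ has mass $m$. So $\pi_J$ satisfies (1) with $C=M_1+6/\gamma$, uniformly in $J$.

*Step 3.* Put $J_0=G^n$ and $J_{k+1}=J_k'$. By (7), the average of $\pi_{J_0},\dots,\pi_{J_{N-1}}$ has size marginal $f$ and growth marginal

$$H+\frac mN\,(J_N-J_0).$$

These averages are tight, since all their coordinates have density $f$. Any weak limit point is stationary, with size marginal $f$ and growth marginal $H$.

The bound (1) passes to the limit by lower semicontinuity of total variation. Domination by a multiple of the locally finite measure $\Lambda_n$ also passes to the limit. ∎

This proves Theorem 1 apart from ergodicity and reversibility, which are established in the Appendix.

## 5. Results for a given exponent

We now take $n=1$ and impose no smallness condition.

### 5.1 Pareto tails

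Say that $F$ has a *Pareto tail with exponent $\alpha$* if, on some half-line $[x_0,\infty)$, it has density $ce^{-\alpha x}$ with $c>0$.

**Theorem 2.** *Let $\alpha>0$, and let $G$ be any law on $\mathbb R$.*

*(a) $G$ is compatible with some $F$ having a Pareto tail with exponent $\alpha$ if and only if $\int z^+dG=\int z^-dG$, where both sides may be infinite.*

*(b) $G$ is compatible with such an $F$ carried by $[0,\infty)$ if and only if $G$ is centred and $G(|z|>t)=O(e^{-\alpha t})$.*

The condition in (a) is the one that Adams and Rosenblatt (2019) found for unrestricted $F$. A Pareto tail by itself thus places no further restriction on growth. By (b), growth rates with power law tails, such as those reported by Fu *et al.* (2005), cannot arise in a stationary population with a Pareto tail and a minimum size.

*Proof. Necessity.* If $X_0$ and $X_1$ have the same law, then

$$EZ_1^+=\int\Pr(X_0\le t<X_1)\,dt=\int\Pr(X_1\le t<X_0)\,dt=EZ_1^- .$$

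If both are nonnegative, then $\Pr(|Z_1|>t)\le2\Pr(X_0>t)$.

*Filling a tail.* The case $G=\delta_0$ is trivial. Otherwise, place any mass at zero on the pair $(0,0)$ and remove it from $G$. After normalization, Lemma 1 with $S(z)=z$ applies to any nonzero centred finite measure $K$ with no atom at zero. It represents $K$ as the growth marginal of a mixture of circles.

Suppose in addition that $K$ is carried by $[-T,T]$, and write $|K|$ for its mass. Let $g\ge0$ be integrable, locally Lipschitz and nonincreasing on $[1,\infty)$. We claim that, for large $x_0$, the circles can be shifted upwards so that the size marginal has density exactly $g$ on $[x_0,\infty)$.

Take $x_0\ge\max(1,2T)$. Shift a circle of length $L=a+b\le2T$ by a random amount with density

$$-\frac L{|K|}\sum_{k\ge1}g'(w+kL),\qquad w\ge x_0-L,$$

and put the remaining probability at $w=0$. The displayed density has mass at most $\big(2Tg(x_0)+\int_{x_0}^\infty g\big)/|K|$, which is less than one for large $x_0$.

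At $x\ge x_0$, the shifted circle has density

$$\frac1{|K|}\sum_{k\ge1}\big[g(x+(k-1)L)-g(x+kL)\big]=\frac{g(x)}{|K|}.$$

The circles have total mass $|K|$, so the claim follows.

*Part (a).* Choose a nonzero centred $K\le G$ with bounded support, and use it to fill the tail $g(x)=e^{-\alpha x}$.

The measure $G-K$ is a countable sum of centred measures. If its one-sided first moments are finite, it is itself centred. If they are infinite, split each side into pieces with unit absolute first moment and pair the pieces. Represent each summand by circles, and shift each circle down by its length. These circles do not affect the upper tail.

*Part (b).* For large $T$, there are $c_1,c_2\in[0,1/2]$ such that

$$K_1=G|_{(T,\infty)}+c_1G|_{[-T,0)},\qquad K_2=G|_{(-\infty,-T)}+c_2G|_{(0,T]}$$

are centred. The measure $K=G-K_1-K_2$ is then nonzero, centred and carried by $[-T,T]$.

In each circle of $K_1$ or $K_2$, one of $a,b$ is at most $T$. By (3), the total size density $u$ of these circles is bounded by a constant times $G(|z|>x-T)$. Hence $u(x)=O(e^{-\alpha x})$.

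Shift these circles by an independent uniform variable on $[0,1]$. Their size density becomes $q(x)=\int_{x-1}^xu$, and both $q$ and $q'$ are $O(e^{-\alpha x})$. For large $c$, the function $g(x)=ce^{-\alpha x}-q(x)$ is nonnegative and nonincreasing on $[1,\infty)$. Fill this tail with $K$. The total size density above $x_0$ is $ce^{-\alpha x}$. ∎

### 5.2 Tent-shaped and Gaussian growth rates

Call an even density $h$ *tent-shaped* if it is positive and log-convex on $(0,\infty)$. This class contains the Laplace densities and all their scale mixtures. Its members have a tail rate

$$\lambda(h)=-\lim_{z\to\infty}\frac{\log h(z)}z\ge0 .$$

**Theorem 3.** *An even density $h$ is compatible with $\mathrm{Exp}(\alpha)$, under detailed balance, if either*

$$h(z)e^{\alpha z}\qquad\text{or}\qquad\frac{h(z)e^{2\alpha z}}z$$

*is nonincreasing on $(0,\infty)$. Moreover:*

*(a) A tent-shaped $h$ is compatible with $\mathrm{Exp}(\alpha)$ if and only if $\alpha\le\lambda(h)$. In that case $\Pr(|Z|>t)\le e^{-\alpha t}$ for all $t\ge0$, and the Laplace density $\frac\alpha2e^{-\alpha|z|}$ attains this bound.*

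*(b) The law $N(0,\sigma^2)$ is compatible with $\mathrm{Exp}(\alpha)$ whenever $\alpha\sigma\le1$.*

*Proof.* Let $L>0$ be random, and let $U$ be uniform on $[0,1)$ and independent of $L$. The density of $LU$ is $u(x)=E[L^{-1};L>x]$. Suppose that $u(x)e^{\alpha x}$ is nonincreasing. We first construct $W\ge0$, with $(W,L)$ independent of $U$, such that $W+LU\sim\mathrm{Exp}(\alpha)$.

The assumption makes $u$ a mixture of the truncated exponential densities

$$u_c(x)\propto e^{-\alpha x}1_{[0,c)}(x),\qquad0<c\le\infty .$$

By Khinchine's representation, each nonincreasing density $u$ is that of $LU$ for a unique law of $L$, namely $-x\,du(x)$. This correspondence is linear. We can therefore generate $L$ by first drawing $c$, in such a way that $LU$ has density $u_c$ given $c$.

Put $W=c\lfloor Y/c\rfloor$, where $Y\sim\mathrm{Exp}(\alpha)$ is independent of $(c,L,U)$, and put $W=0$ if $c=\infty$. Given $c$, lack of memory shows that $Y-W$ has density $u_c$ and is independent of $W$. Hence $W+LU\sim\mathrm{Exp}(\alpha)$.

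Under the first condition of the theorem, choose $L$ so that $u=2h$. Put

$$X_0=W+LU,\qquad X_1=W+L(1-U).$$

This pair is exchangeable. Its difference is symmetric, and its absolute difference has the law of $LU$. So $X_1-X_0$ has density $h$.

Under the second condition, let $L$ have the law of $2|Z|$, where $Z$ has density $h$. Then

$$u(x)e^{\alpha x}=\int_0^\infty\frac{h\big((x+t)/2\big)\,e^{\alpha(x+t)}}{x+t}\,e^{-\alpha t}\,dt$$

is nonincreasing. Put $X_0=W+LU$ and $X_1=W+LU'$, where $U'=U+\frac12$ modulo one. This pair is exchangeable, and its difference is $\pm L/2$ with an independent fair sign. Again the difference has density $h$.

For (a), the slope of $\log h$ increases to $-\lambda(h)$. So $h(z)e^{\alpha z}$ is nonincreasing whenever $\alpha\le\lambda(h)$. Conversely, $h$ is nonincreasing, and compatibility together with (2) gives $h(t+1)\le e^{-\alpha t}$. Hence $\alpha\le\lambda(h)$. Finally,

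$$\Pr(|Z|>t)=2\int_0^\infty h(t+s)\,ds\le e^{-\alpha t}\cdot2\int_0^\infty h(s)\,ds=e^{-\alpha t}.$$

For (b), the logarithmic derivative of $h(z)e^{2\alpha z}/z$ is

$$2\alpha-\frac z{\sigma^2}-\frac1z\le2\alpha-\frac2\sigma\le0. \qquad ∎$$

## 6. Conclusions

A stationary Pareto law restricts the mean, the tails and the scale of firms' growth rates. Among distributions with a density, it imposes no other restriction on their shape. Ergodicity and approximate independence of growth and size do not change this conclusion, nor does detailed balance in the symmetric case. What remains of the link proposed by Delli Gatti *et al.* (2003) is an extremal property: their Laplace law is the most dispersed symmetric tent-shaped distribution that the Pareto law allows.

This matters for the validation of agent-based models. A model that reproduces both (*i*) and (*ii*) has passed two separate tests, and the second needs its own explanation. The financial fragility model illustrates the point. With a constant interest rate, equations (5), (6) and (9) of Delli Gatti *et al.* give, in their notation and for surviving firms,

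$$K_{t+1}/K_t=\tfrac12+\phi u_t/(2gr).$$

The shape of growth rates is then inherited from the price shock $u_t$.

Our results concern a stationary population without entry or exit, and we have not analysed that model's credit feedback. The constant $\alpha_0$ in Theorem 1 is not optimized. The largest admissible exponent remains to be found for general growth laws, as does its rate of decay with the horizon.

## Appendix

We complete the proof of Theorem 1 by making $\pi$ equivalent to $\Lambda_n$, and then deduce ergodicity. We also arrange reversibility in the symmetric case.

**A measure with full support.** For each large integer $k$, apply Lemma 1 to $\Pi=G$ and $S(z)=z$. Discard the circles with $a>k$ or $b>k$. Shift the remaining pairs $(U_0,U_1)$ by an amount distributed according to Lebesgue measure on $[0,k]$. The result is a stationary measure carried by $[0,3k]^2$.

By (3), its density relative to $\Lambda_1$ at $(x_0,z)$, for $0<z\le k$, is

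$$\mu^{-1}\int_{0<a\le k}\big|\{v\in[0,a):x_0-v\in[0,k]\}\big|\;G(-da).$$

Here $|\cdot|$ denotes length. For $-k\le z<0$ the same formula holds with $x_1$ in place of $x_0$ and positive steps in place of negative ones. For $z=0$ the density is $1_{[0,k]}(x_0)$. Thus the density is at most one, and it is positive whenever $x_0,x_1\in(0,k)$.

Add the pair measure of Lemma 3, with $r$ the indicator of a finite union of blocks covering $[0,3k]$. The sum has size density at least one on those blocks. Its transition kernel therefore has increment laws bounded by a constant times $G$.

Run this kernel for $n$ steps from the size marginal, and add to all coordinates one independent uniform shift on $[0,1]$. We obtain a stationary measure $\pi_k$ with these properties:

- Its support is bounded.
- Its density relative to $\Lambda_n$ is bounded, and is positive on $(0,k)^{n+1}$.
- Its size density is Lipschitz.
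- Its growth marginal is centred and bounded by a multiple of $G^n$, hence of $H$.

Choose $\varepsilon_k>0$ so small that $\pi_*=\sum_k\varepsilon_k\pi_k$ has mass $\varepsilon\le\alpha$ and that its size and growth marginals satisfy

$$f_*\le f/4,\qquad|f_*'|\le\alpha f/4,\qquad H_*\le H/4 .$$

Then $(f-f_*)/(1-\varepsilon)$ is $2\alpha$-regular, and $(H-H_*)/(1-\varepsilon)$ belongs to $\mathcal H(\kappa/2)$. After reducing $\alpha_0$, the Proposition supplies a stationary probability $\pi'$ with these two marginals.

The measure $\pi=\pi_*+(1-\varepsilon)\pi'$ has marginals $f$ and $H$, and it is equivalent to $\Lambda_n$. It satisfies (1) with a larger constant, since the additional error is at most $4\varepsilon$.

**Reversibility.** Suppose $H$ has the symmetry stated in Theorem 1. Then $G$ is symmetric, and reversing paths preserves $\Lambda_n$. Reversal sends $f\otimes H$ to

$$f(x_0+z_1+\dots+z_n)\,dx_0\,H(dz),$$

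where $f$ is extended by zero. This extension has total variation at most $2\alpha$. The reversed measure is therefore within $2\alpha n\int|z|\,dG$ of $f\otimes H$.

Averaging $\pi$ with its reversal thus preserves all the properties above, with a larger $C$. The Markov chain of order $n$ defined by the average is reversible.

**Ergodicity.** Since $\pi$ is equivalent to $\Lambda_n$, induction shows that the law of $(X_0,\dots,X_N)$ is equivalent to $\Lambda_N$ for every $N$. In turn, $\Lambda_N$ is equivalent to the law of an auxiliary first-order chain. That chain starts from $f$ and takes steps from $G$, each conditioned to leave the level nonnegative.

Every invariant event of a stationary Markov chain is almost surely a function of its state. Let $\varphi(X_0,\dots,X_{n-1})$ be the indicator of such an event. Then, almost surely,

$$\varphi(X_0,\dots,X_{n-1})=\varphi(X_{n-1},\dots,X_{2n-2}).$$

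This equality also holds for the auxiliary chain, under which its two sides are conditionally independent given $X_{n-1}$. Both sides must therefore equal $\psi(X_{n-1})$ for some indicator function $\psi$.

Invariance now gives $\psi(x)=\psi(x+z)$ for almost every $x>0$ and almost every $z\in A_+=A\cap(0,\infty)$, where $A$ is the set in Lemma 3. Hence, almost everywhere,

$$\psi(x)=\frac1{|A_+|}\int_{A_+}\psi(x+z)\,dz .$$

The right side is continuous on $(0,\infty)$ and takes only the values $0$ and $1$ almost everywhere. It is therefore constant, and the chain is ergodic. ∎

## References

Adams, T. and Rosenblatt, J. (2019). Existence and non-existence of solutions to the coboundary equation for measure preserving systems. arXiv:1902.09045.

Athreya, K.B. and Ney, P. (1978). A new approach to the limit theory of recurrent Markov chains. *Transactions of the American Mathematical Society* 245.

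Axtell, R.L. (2001). Zipf distribution of U.S. firm sizes. *Science* 293.

Bottazzi, G. (2008). On the relationship between firms' size and growth rate. *Economics Bulletin* 3.

Bottazzi, G. (2009). On the irreconcilability of Pareto and Gibrat laws. *Physica A* 388.

Bradley, R.C. and Pruss, A.R. (2009). A strictly stationary, N-tuplewise independent counterexample to the central limit theorem. *Stochastic Processes and their Applications* 119.

Brigatti, E. (2026). Growth-rate distributions at stationarity. arXiv:2603.29916.

Champernowne, D.G. (1953). A model of income distribution. *Economic Journal* 63.

Chaudhary, P. and Khandelwal, K. (2026). Sums of two dependent uniform random variables: a characterization by joint tail bounds. arXiv:2610.24197.

Delli Gatti, D., Di Guilmi, C., Gaffeo, E., Giulioni, G., Gallegati, M. and Palestrini, A. (2003). A new approach to business fluctuations: heterogeneous interacting agents, scaling laws and financial fragility. arXiv:cond-mat/0312096.

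Fu, D. *et al.* (2005). The growth of business firms: theoretical framework and empirical evidence. *Proceedings of the National Academy of Sciences* 102.

Fujiwara, Y., Di Guilmi, C., Aoyama, H., Gallegati, M. and Souma, W. (2004). Do Pareto–Zipf and Gibrat laws hold true? An analysis with European firms. *Physica A* 335.

Gabaix, X. (1999). Zipf's law for cities: an explanation. *Quarterly Journal of Economics* 114.

Janson, S. (1988). Some pairwise independent sequences for which the central limit theorem fails. *Stochastics* 23.

Mao, T., Wang, B. and Wang, R. (2019). Sums of standard uniform random variables. *Journal of Applied Probability* 56.

Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete* 43.

Palestrini, A. (2007). Analysis of industrial dynamics: a note on the relationship between firms' size and growth rate. *Economics Letters* 94.

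Rödl, V., Ruciński, A. and Szemerédi, E. (2006). A Dirac-type theorem for 3-uniform hypergraphs. *Combinatorics, Probability and Computing* 15.

Stanley, M.H.R. *et al.* (1996). Scaling behaviour in the growth of companies. *Nature* 379.

Whitmeyer, M. (2026). By law, every zero-mean risk is the difference of two equally distributed risks. arXiv:2607.05460.
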